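\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Empty Monochromatic Quadrilaterals:\\ a Computer-Free Proof for 31 Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Koshelev and Koshka proved by a long SAT computation that $h_{nc}(4,0;4,0)=26$: this is the least number of bicolored points in general position that forces an empty monochromatic quadrilateral, not necessarily convex. We give a short, self-contained proof, with no computer assistance, that 31 points suffice. Apart from their computation, the best upper bound we know of is 2760. \textbf{Our result falls short of their theorem:} it does not cover sets of 26 to 30 points, and we do not reprove the lower bound. We show that in a set with no such quadrilateral each color occurs at most 15 times, and that the two color classes differ in size by at most 5.
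\end{abstract}

\section{Introduction and Statement of Results}

The subject goes back to a question that Erdős and Szekeres raised in 1935 \cite{ES}.

\medskip
{\bf The Erdős--Szekeres Problem.} {\it How many points in general position in the plane are needed to guarantee that some $n$ of them span a convex $n$-gon?}
\medskip

Here general position means that no line contains three of the points. In 1978, Erdős \cite{E} asked the same for \emph{empty} polygons, those with no point of the set inside. The answer is 10 for pentagons \cite{Harb} and 30 for hexagons \cite{HS}, while empty convex heptagons can be avoided altogether \cite{Hort}.

Devillers, Hurtado, Károlyi, and Seara \cite{chrom} introduced colors. It is still unknown whether every large bicolored set contains an empty monochromatic convex quadrilateral. We consider the version without convexity.

\medskip
{\bf The Quadrilateral Problem for Bicolored Sets.} {\it Determine the least $N=h_{nc}(4,0;4,0)$ such that among any $N$ or more red and blue points in general position, some four of one color are the vertices of an empty simple quadrilateral.}
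\medskip

In 2010, Aichholzer, Hackl, Huemer, Hurtado, and Vogtenhuber \cite{nconv4} proved that
$$h_{nc}(4,0;4,0)\le 2760.$$
This was still the bound recorded in March 2026 in \cite{garment}, which obtains small bounds for related four-point figures. In April 2026, Koshelev and Koshka \cite{KK} settled the problem:
$$h_{nc}(4,0;4,0)=26.$$
Their lower bound is an explicit set of 25 points. Their upper bound is the unsatisfiability of a Boolean formula, which was split into 1706 subproblems and took 350 CPU hours.

Our aim was to replace this computation by an argument that can be checked by hand. We did not reach 26. What we prove is the following weaker statement.

\begin{theorem}\label{main}
Suppose that a bicolored set in general position has no empty monochromatic quadrilateral. Then each color class has at most $15$ points, and the sizes of the two classes differ by at most $5$. In particular,
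$$h_{nc}(4,0;4,0)\le 31.$$
\end{theorem}

The difference 5 is attained: in the 25-point set of \cite{KK}, the points with abscissae $1,\dots,21$ split between the colors as $13+8$. The proof of Theorem~\ref{main} uses nothing from \cite{KK}.

Several ingredients have earlier sources. Passing to nested convex hulls of alternating colors and comparing their sizes is the method of \cite{nconv4}, also used in \cite{garment,BDIMS}. Counting blocking points in a triangulation is standard \cite{KM,chrom}, and our orientation of segments takes the place of the parity argument for triangulations in \cite{nconv4}. The rotating half-plane in Section~\ref{sec:ineq} is a familiar device from the study of halving lines \cite{Lov}. We have not seen the weight $\mu$, inequality \eqref{key}, or Lemma~\ref{nested} elsewhere.

\section{Structure of the Paper}

Section~\ref{sec:model} assigns a nonnegative additive weight to monochromatic convex polygons. Section~\ref{sec:ineq} bounds this weight from below, which gives one linear inequality. Section~\ref{sec:small} deduces that inside a small red polygon the blue points outnumber the red ones by at most 5. Section~\ref{sec:nested} shows how two nested polygons force a large surplus, and Section~\ref{sec:proof} finds a surplus of 6 whenever there are 16 points of one color. Section~\ref{sec:concl} describes what is missing for the exact value.

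\section{Combinatorial Model}\label{sec:model}

\subsection{Basic Definitions}

Fix a finite bicolored set $\mathcal X$ in general position with no empty monochromatic quadrilateral. All definitions and statements below also apply with the colors exchanged.

\begin{definition}[Red Polygon]
A \emph{red polygon} $K$ is the convex hull of three or more red points. It has $v(K)$ vertices, $i(K)$ red interior points, and $b(K)$ blue interior points. We put
$$n(K)=v(K)+i(K),\qquad \delta(K)=b(K)-i(K),$$
and call $\delta(K)$ the \emph{surplus} of $K$. A point \emph{sees} a side of $K$ if it lies strictly beyond the line of that side.
\end{definition}

Two empty red triangles on opposite sides of a common edge would form an empty quadrilateral. We can therefore direct every segment between two red points so that \emph{all empty red triangles with this edge lie on its left}. Fix such directions. A triangle is \emph{cyclic} if its sides form a directed cycle. Every empty red triangle is cyclic and runs counterclockwise.

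\begin{definition}[Weight]
Let $c(K)$ be the number of sides of a red polygon $K$ that are directed clockwise. The \emph{weight} of $K$ is
$$\mu(K)=3\delta(K)-v(K)+3-c(K).$$
\end{definition}

We omit the argument $K$ when it is clear.

\subsection{Properties of the Weight}

\begin{lemma}\label{weight}
\begin{enumerate}
\item[(a)] Weights are nonnegative. If red polygons $K_1,\dots,K_m$ have disjoint interiors and lie in a red polygon $K$, then $\sum_j\mu(K_j)\le\mu(K)$.
\item[(b)] A red triangle has $\delta\ge0$, and it has $\delta\ge1$ if one of its sides is clockwise. Two red triangles on opposite sides of a common edge have total surplus at least $1$.
\item[(c)] A red triangle of weight $0$ is cyclic. A red polygon with $n\ge4$ has $\mu\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A red triangle with no red interior point has weight $3b-c$. This is nonnegative, since $c\le3$ and $b=0$ implies $c=0$. A triangulation of $K$ on all its red points has $3i+v-3$ interior edges, and each is clockwise for exactly one of its two triangles. So the weights of the triangles add up to $3b-(3i+v-3)-c=\mu(K)$. For the inequality, choose a triangulation that contains the sides of all the $K_j$.

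(b) For a triangle, $3\delta-c=\mu\ge0$. A common edge is clockwise for one of the two triangles.

(c) If $3\delta-c=0$, then $c\in\{0,3\}$. Four red points with outdegrees $d_1+\dots+d_4=6$ among themselves span $\sum_j\binom{d_j}{2}\ge2$ non-cyclic triangles. Such a triangle has positive weight, and (a) applies.
\end{proof}

\section{The Main Inequality}\label{sec:ineq}

\subsection{Five Points of Weight One}

A \emph{center} of a set $F$ of red points is a blue point that lies in every non-cyclic triangle spanned by $F$.

\begin{lemma}\label{five}
If $n(K)=5$ and $\mu(K)=1$, then the five red points of $K$ have a center.
\end{lemma}

\begin{proof}
Label the points $1,\dots,5$. By Lemma~\ref{weight}, a triangle whose interior misses the hull of some four of the points has weight 0, so it is cyclic and has no red interior point. If it also has a counterclockwise side, then $3b=c=0$, so it is empty.

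\emph{Case $v=5$.} The five triangles on consecutive vertices are cyclic, so $c\in\{0,5\}$. From $3b-2-c=1$ we get $b=1$. A non-cyclic triangle is not empty, so the only blue point is a center.

\emph{Case $v=4$.} Let $K=1234$, with 5 inside the triangles $123$ and $124$. The quadrilaterals $1534$ and $5234$ are convex. Each of the triangles $134$, $234$, $145$, $125$, $235$ misses one of these four polygons and is therefore cyclic. Hence the sides $23$, $34$, $41$ run one way around $K$, and $12$ runs the other way. Since $3\delta-1-c=1$, we have $c=1$ rather than $c=3$. Thus $134$, $234$, $145$ are empty. The quadrilateral $1534$ contains a blue point, which must lie in $135$ and $345$. It then also lies in $245$, $123$, and $124$, so it is a center.

\emph{Case $v=3$.} Let $K=123$, labeled so that $1254$ is a convex quadrilateral. Then 4 is inside $135$ and 5 is inside $234$. Each of the triangles $134$, $345$, $235$, $125$, $124$ misses one of these three polygons and is therefore cyclic. The first three show that $23$ and $31$ run the same way around $K$. Since $3\delta-c=1$, we have $c=2$. So $12$ is counterclockwise, and $124$, $125$ are empty. The quadrilateral $1254$ contains a blue point, which must lie in $145$ and $245$. It then also lies in $135$, $234$, and $123$, so it is a center.
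\end{proof}

\subsection{Rotating a Half-Plane}

\begin{lemma}\label{ineq}
Every red polygon satisfies $3\mu\ge2n-7$. Equivalently,
\begin{equation}\label{key}
5n+6i+3c\le 9b+16.
\end{equation}
\end{lemma}

\begin{proof}
For $n\le5$, use Lemma~\ref{weight}. Let $n\ge6$, and let $P$ be the set of red points of the polygon. A \emph{cap} is a five-element subset of $P$ cut off by a closed half-plane whose boundary passes through two of the five. It suffices to find a cap whose hull has weight at least 2. Indeed, the opposite closed half-plane contains $n-3$ points of $P$, so induction and Lemma~\ref{weight}(a) give $3\mu\ge 6+2(n-3)-7=2n-7$.

Suppose instead that all caps have weight 1. For a generic direction $\theta$, let $F_\theta$ consist of the four points of $P$ that lie farthest in this direction. As $\theta$ rotates, $F_\theta$ changes exactly when the fourth and fifth points trade places, and then the old and new sets together form a cap. Such changes do occur, since $F_\theta\ne F_{-\theta}$. So every $F_\theta$ lies in a cap, and the center of that cap, given by Lemma~\ref{five}, is a center of $F_\theta$.

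The center of $F_\theta$ is unique. Indeed, $F_\theta$ spans at least two non-cyclic triangles, and at most one of them has a red interior point. Another one has $3b-c\le1$, so it contains at most one blue point.

It follows that the center never changes during the rotation. Thus one blue point $z$ lies in $\conv F_\theta$ for every generic $\theta$. But a line through $z$ and a point of $P$ has at least three points of $P$ strictly on one side. Turning it slightly about $z$, we get a generic open half-plane that contains at least four points of $P$ and misses $z$. For its inner normal $\theta$ we have $z\notin\conv F_\theta$, a contradiction.
\end{proof}

\section{Small Configurations}\label{sec:small}

\begin{lemma}\label{small}
A red polygon $K$ with $b\le15$ satisfies the following bounds. In particular, $\delta\le5$ and $n\le b+5$.
\begin{center}
\upshape
\begin{tabular}{|c|*{16}{c}|}
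\hline
$b$    &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
$i\ge$ &0&0&0&0&1&1&2&3&3&4&5&6&7&8&9&10\\
$n\le$ &3&5&6&8&9&10&11&12&13&14&15&15&16&17&17&18\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We fill in the columns from left to right, for both colors at once. If $b\ge4$, the blue points of $K$ span a blue polygon with $b$ blue points and at most $i$ red points. The last row of the earlier columns, with the colors exchanged, then gives the bound on $i$. Next, \eqref{key} gives $n\le(9b+16-6i)/5$. This is the stated bound, except that it allows $(n,b,i)=(11,5,1)$ and $(14,8,3)$. We exclude these directly.

\smallskip
\emph{The case $(11,5,1)$.} Let $p_0,\dots,p_9$ be the vertices in order, let $o$ be the red interior point, and let $\Pi_j$ be the pentagon $p_j\dots p_{j+4}$, with indices modulo 10. Pentagons at cyclic distance at least 4 have disjoint interiors. So those containing $o$ are among four consecutive ones, and we may assume that $\Pi_0,\dots,\Pi_4$ avoid $o$.

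The complement in $K$ of each of these five pentagons has $n=8$ and $i=1$, hence $b\ge4$ by \eqref{key}. So each of them contains at most one blue point. Two consecutive ones share a red quadrilateral, which contains a blue point. Therefore all five contain the same blue point, although $\Pi_0$ and $\Pi_4$ have disjoint interiors.

\smallskip
\emph{The case $(14,8,3)$.} The hull of the eight blue points contains all three red interior points, and by \eqref{key} it has no blue interior point. So the three red points span an empty triangle $T$. Each of the eight blue points sees a side of $T$, and by column $b=0$ no side is seen by four of them. Hence some side $ww'$ is seen by exactly three.

Let $K_1$ and $K_2$ be the hulls of the red points of $K$ in the two closed half-planes bounded by the line $ww'$, with $T\subset K_2$. Write $n_j,b_j,i_j,c_j$ for their parameters. Then $n_1+n_2=16$, $b_1\le3$, and $b_2\le5$, so $n_2\le10$. Also $i_1=0$, and $ww'$ is a clockwise side of $K_1$. Deleting the vertex $w$ of $K_1$ therefore cuts off a triangle containing a blue point, and the table gives $n_1-1\le6$. Thus $(n_1,n_2)$ is $(7,9)$ or $(6,10)$.

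In both cases $b_2\ge4$, so $i_2\ge1$ and the third vertex of $T$ is interior to $K_2$. The rest of $K$ then consists of two triangles, one at $w$ and one at $w'$, each sharing a side with $K_1$ and a side with $K_2$. If $t$ of them are empty, then
$$b_1+b_2\le6+t,\qquad c_1\ge1+t,\qquad c_2\ge t.$$
\begin{itemize}
\item For $(7,9)$ we have $b_1=3$ and $b_2\ge4$, so $t\ge1$. Now \eqref{key} for $K_2$ forces $b_2=5$. Hence $t=2$, and \eqref{key} fails for $K_1$, as $35+9>43$.
\item For $(6,10)$ we have $b_1\ge2$ and $b_2=5$, so $t\ge1$. Now \eqref{key} for $K_1$ forces $b_1=3$. Hence $t=2$, and \eqref{key} fails for $K_2$, as $50+6+6>61$.\qedhere
\end{itemize}
\end{proof}

\section{Nested Polygons}\label{sec:nested}

The idea of the next lemma is that every two vertices of an outer polygon add one unit to the surplus of an inner polygon.

\begin{lemma}\label{nested}
Let a red polygon $Q$ lie in the interior of a red polygon $K$. Suppose that $v=v(K)\ge5$ and $c=c(Q)\le2$. Then some red polygon $L\subset K$ satisfies
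$$\delta(L)\ge\delta(Q)+\left\lfloor\frac{v-c}{2}\right\rfloor.$$
\end{lemma}

\begin{proof}
A set $A$ of at least two vertices of $K$ cuts the boundary of $K$ into arcs. Call an arc \emph{short} if it is a single side, and \emph{long} otherwise. To a clockwise side of $Q$ we may \emph{assign} a short arc whose two ends see it, with different sides receiving different arcs. Let $\ell$ be the number of long arcs. Let $u$ be the number of clockwise sides of $Q$ that are seen by a point of $A$ and have no assigned arc. We choose $A$ with $\ell-u\ge\lfloor(v-c)/2\rfloor$, and then construct $L$ with $\delta(L)\ge\delta(Q)+\ell-u$.

\smallskip
\emph{Step 1: choosing $A$.} We prescribe at most two arcs and cut each remaining path of $p$ sides so that it yields $\lfloor p/2\rfloor$ long arcs. The vertices of $K$ that see a given side of $Q$ are consecutive, and there is at least one.

If $c=0$, prescribe nothing. If some clockwise side is seen by only one vertex, prescribe the long arc formed by the two sides at that vertex. Then $\ell=\lfloor v/2\rfloor$ and $u\le c-1$, which suffices.

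Otherwise each clockwise side $e_j$ is seen by both ends of some side $f_j$ of $K$, and we arrange that $u=0$.
\begin{itemize}
\item If $c=1$, prescribe $f_1$ and assign it to $e_1$. Then $\ell=\lfloor(v-1)/2\rfloor$.
\item Let $c=2$, and suppose that we can take $f_1\ne f_2$ so that one of the two paths between them has even length, possibly zero. Prescribe and assign both. Then $\ell=\lfloor(v-2)/2\rfloor$. This case applies whenever some $e_j$ is seen by at least three vertices, since there are then two adjacent choices for $f_j$.
\item In the remaining case, each $e_j$ is seen only by the ends of $f_j$, and either $f_1=f_2$ or both paths are odd. Prescribe the long arc formed by $f_1$ and its two neighbors, so that no point of $A$ sees $e_1$. If $f_1=f_2$, then $\ell=1+\lfloor(v-3)/2\rfloor$. If not, also prescribe and assign $f_2$; then $\ell=1+(v-4)/2$.
\end{itemize}

\emph{Step 2: the assigned quadrilaterals.} A side $e_j$ and its assigned arc $f_j$ span a convex quadrilateral outside $Q$. If there are two such quadrilaterals, we may assume that their interiors are disjoint. Indeed, suppose that they share an interior point $y$. Then $y$ sees both $e_1$ and $e_2$, so the lines of these sides meet at a point $x$. This point lies in the triangle spanned by $y$ and the midpoints of $e_1,e_2$, hence inside $K$. Turn a ray about $x$ from $e_1$ to $e_2$, staying outside $Q$. If it swept $f_1$ before $f_2$, the quadrilaterals would lie in sectors with disjoint interiors. So it sweeps $f_2$ first. Then both arcs lie beyond both lines, and exchanging the assignments puts the quadrilaterals in sectors with disjoint interiors.

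\smallskip
\emph{Step 3: constructing $L$.} Triangulate $L_0=\conv(Q\cup A)$ on $A$ and the vertices of $Q$, keeping the sides of $Q$ and of the assigned quadrilaterals as edges. We may assume that no triangle has all three vertices in $A$. Otherwise one such triangle is adjacent to a triangle with a vertex of $Q$. Their union is convex, because their common edge joins two vertices of $K$, and flipping this edge reduces the number of such triangles.

Between consecutive points $a,a'$ of $A$, the boundary of $L_0$ either is the segment $aa'$ or passes through a chain of one or more consecutive vertices of $Q$. Suppose that the second alternative occurs for $k$ arcs; all of them are long. For each of the other $\ell-k$ long arcs, attach to $L_0$ the triangle spanned by $a$, $a'$, and an intermediate vertex of the arc. The resulting polygon $L$ is convex, again because $a$ and $a'$ are vertices of $K$.

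\smallskip
\emph{Step 4: counting.} Let $s$ be the number of sides of $Q$ that are not on the boundary of $L$. These are exactly the sides seen from $A$. The boundaries of $Q$ and $L$ meet in $k$ disjoint chains, so $s-k$ vertices of $Q$ are interior to $L$. Therefore
$$\delta(L)=\delta(Q)+\sum_T\delta(T)-(s-k),$$
where $T$ runs over the triangles of $L$ outside $Q$. By Lemma~\ref{weight}(b), every term of the sum is nonnegative, and each of the following contributes at least 1:
\begin{itemize}
\item a triangle on a counterclockwise side of $Q$, since this side is clockwise for the triangle;
\item the two triangles of an assigned quadrilateral;
\item an attached triangle together with its neighbor across $aa'$.
\end{itemize}
No triangle is used twice, since each triangle of $L_0$ outside $Q$ has exactly one edge that does not join $A$ to $Q$. The first two items give $s-u$, and the third gives $\ell-k$. Hence $\delta(L)\ge\delta(Q)+\ell-u$.
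\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose that some color occurs at least 16 times. Among the polygons of either color with $n\ge16$, choose one that contains the fewest points of $\mathcal X$. Say it is a red polygon $K$. By minimality, $n(K)=16$ and $b(K)\le15$. Lemma~\ref{small} gives $b(K)\ge12$, and it shows that
\begin{equation}\label{upper}
\delta(L)\le5\quad\text{for every red polygon }L\subset K.
\end{equation}

Let $K'$ be the hull of the blue points in $K$, and let $Q$ be the hull of the red points in $K'$. By Lemma~\ref{small} for $K'$, we have $n(Q)\ge b(K)-5\ge7$. So $Q$ is a red polygon in the interior of $K$, and $n(Q)\le i(K)=16-v(K)$. The blue points of $Q$ are interior to $K'$. Applying \eqref{key} to $K$, $K'$, and $Q$, we obtain
\begin{align*}
6\,i(K)&\le 9\,b(K)-64,\\
6\,b(Q)&\le 9\,n(Q)+16-5\,b(K),\\
6\,i(Q)+3\,c(Q)&\le 9\,b(Q)+16-5\,n(Q).
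\end{align*}
Lemma~\ref{small} bounds $b(Q)$ and $i(Q)$ from below. Together, these inequalities leave nine possibilities.

\begin{center}
\begin{tabular}{|cc|cccc|c|}
\hline
$b(K)$ & $v(K)\ge$ & $n(Q)$ & $b(Q)$ & $i(Q)$ & $c(Q)\le$ & $\delta(Q)+\lfloor(v(K)-c(Q))/2\rfloor\ge$\\ \hline
12 & 9 & 7  & 3 & 0 & 2 & $3+3$\\
12 & 9 & 7  & 3 & 1 & 0 & $2+4$\\ \hline
13 & 8 & 8  & 3 & 0 & 1 & $3+3$\\ \hline
14 & 6 & 9  & 4 & 1 & 0 & $3+3$\\
14 & 6 & 10 & 5 & 1 & 1 & $4+2$\\
14 & 6 & 10 & 6 & 2 & 2 & $4+2$\\
14 & 6 & 10 & 6 & 3 & 0 & $3+3$\\ \hline
15 & 5 & 10 & 5 & 1 & 1 & $4+2$\\
15 & 5 & 11 & 6 & 2 & 1 & $4+2$\\ \hline
\end{tabular}
\end{center}

In every row, Lemma~\ref{nested} yields a red polygon $L\subset K$ with $\delta(L)\ge6$, contradicting \eqref{upper}. So each color occurs at most 15 times, and $|\mathcal X|\le30$.

Finally, if the larger color class has at least three points, apply the bound $n\le b+5$ of Lemma~\ref{small} to its hull. It shows that the two classes differ in size by at most 5. \qed

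\section{Conclusion}\label{sec:concl}

We have proved $h_{nc}(4,0;4,0)\le31$ by hand. The exact value 26 still depends on the computation and the 25-point example of \cite{KK}.

By Theorem~\ref{main}, a computer-free proof of the sharp upper bound would only have to exclude color classes of sizes $13+13$, $14+12$, and $15+11$. The counting of Section~\ref{sec:proof} does not do this. Already for $n(K)=15$, the values $b(K)=12$, $v(K)=7$, and $(n,b,i,c)=(8,4,2,0)$ for $Q$ are compatible with \eqref{key} for all three polygons, while Lemma~\ref{nested} gives a surplus of only 5.

\end{document}
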